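\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\ep}{\epsilon}
\newcommand{\Cl}{C_{\mathrm{lin}}}
\newcommand{\Gs}{\Gamma_{\mathrm{sub}}}
\newcommand{\Gp}{\Gamma_{\mathrm{part}}}
\newcommand{\Gc}{\Gamma_{\mathrm{cut}}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
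\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{When is Linear Communication Enough\\ Against a Wiretapper?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terminals that observe linear functions of a uniform vector over a
finite field wish to agree on a key by public communication, while a
wiretapper observes another linear function of that vector. We give a
single-letter formula, for any number of terminals, for the largest key
rate attainable with linear communication. It yields the wiretap secret
key capacity itself for all three-terminal sources in characteristic
two, and for pairwise independent networks on cactus graphs. Answering
a question of Vippathalla, Chan, Kashyap and Zhou, we show that linear
communication is not optimal in general: it can yield no key at all
when the capacity is within two bits of its value without a wiretapper.
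A nonlinear protocol determines the capacity of every linear source up
to a factor that depends only on the number of terminals.
\end{abstract}

\section{Introduction}\label{s_int}

Two terminals observe independent uniform residues $X_1$ and $X_2$
modulo the prime $10007$, a third observes $X_1+X_2$, and a wiretapper
observes $X_1-100X_2$. The terminals would like to turn many such
observations into a secret key by talking in public. Although the model
is linear throughout, we show that linear messages give key rate zero,
whatever the blocklength and the number of rounds. Nonlinear messages
give more than $5.6$ bits per observation, and $6.65$ bits are out of
reach even if the wiretapper observes nothing.

More generally, in a \emph{finite linear source} each terminal in
$\cM=\{1,\ldots,m\}$ observes a linear function of a uniform vector
over a finite field, and so does a wiretapper. The largest rate of a
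key that all the terminals can recover after public communication, and
that is concealed from the wiretapper, is the wiretap secret key (SK)
capacity $C_W$. When the wiretapper has no observation, this capacity
is known \cite{CsiNar04} and linear communication attains it
\cite{Cha11}. With a wiretapper, Vippathalla, Chan, Kashyap and Zhou
\cite{VCKZ} determined $C_W$ for two terminals and for pairwise
independent networks on trees, again by linear communication. They left
open the following question, and expected an affirmative answer:
\emph{Does linear communication attain the wiretap SK capacity of every
finite linear source?} They also conjectured that $C_W$ can always be
attained by way of omniscience, that is, by first letting every
terminal learn all the observations.

We settle the question, in the negative, and find exactly what linear
communication can do. The best linear rate is a minimum over those
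subspaces of $\F_q^m$ that contain the all-one vector. The subspaces
that come from partitions of $\cM$ give upper bounds for all protocols.
When one of them attains the minimum, we obtain $C_W$ and confirm the
conjecture. This is always so for three terminals in characteristic
two, and for networks on cactus graphs. The remaining subspaces can
obstruct linear protocols without obstructing others. Indeed, a
nonlinear protocol comes within a factor $m2^{m-1}$ of the partition
bound for every finite linear source.

Our starting point is an idea of Tyagi, Narayan and Gupta \cite{TNG}.
To compute a function securely, they choose a Slepian--Wolf code for
omniscience at random, and show that the same code also meets the
secrecy requirement. Their eavesdropper has no observation, and the
terminals draw their codes independently. Here the codes are drawn
jointly, from a few random vectors that the wiretapper cannot
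distinguish from zero. Secrecy is then built in, and the error events
for omniscience are indexed by subspaces in place of subsets. As a
by-product, the characterization of secure computability in \cite{TNG}
extends to linear communication in the presence of a wiretapper.

We do not determine $C_W$ exactly for every finite linear source. The
omniscience conjecture is proved here for the classes named above, and
in general only up to the factor $m2^{m-1}$.

The wiretap SK problem originates in \cite{Mau93,AhlCsi93}. General
multiterminal bounds are in \cite{CsiNar04,GohAna10}, and pairwise
independent networks are studied in \cite{NitNar10}. The work closest
to ours is \cite{VCKZ}, together with \cite{VCKZ22}, which treats
minimally connected hypergraphical sources and the positivity of $C_W$.
We borrow several devices. Letting terminals apply matched linear maps
is due to K\"orner and Marton \cite{KorMar79}. Error events are sorted
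by rank in \cite{LFPNG}, and our condition on subspaces has the form of
the criterion for full noncommutative rank \cite{ForReu04,IQS18}.
Reduction to two candidate sequences is a standard route to positive
key rates \cite{OrlWig93,GGK20,VCKZ22}. The use of digits in the
opening example comes from real interference alignment \cite{MOMK14}.

Section \ref{s_pre} describes the model. Section \ref{s_res} states the
results in four parts: the linear capacity; sources for which it equals
$C_W$; nonlinear communication; and secure computation. The proofs
occupy Section \ref{s_pro} and two appendices, and Section \ref{s_dis}
lists what remains open.

\section{Preliminaries}\label{s_pre}

Let $\F=\F_q$ and $m\geq2$. Let $\cX_1,\ldots,\cX_m$ be
finite-dimensional vector spaces over $\F$, and let $\cX$ be a subspace
of $\cX_1\oplus\cdots\oplus\cX_m$. The random variable (rv)
$X_\cM=(X_1,\ldots,X_m)$ is uniform on $\cX$. The wiretapper's rv $Z$
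is a linear function of $X_\cM$, with kernel $\cL\subseteq\cX$. Thus,
given $Z$, the rv $X_\cM$ is uniform on a coset of $\cL$. This covers
the model of \cite{VCKZ}, in which $Z$ may involve further uniform
symbols. There, too, $X_\cM$ is conditionally uniform on a coset of a
fixed subspace, and $Z$ can be replaced by that coset.

Terminal $i$ observes $X_i^n$ and the wiretapper observes $Z^n$, where
$(X_\cM^n,Z^n)$ consists of $n$ i.i.d. copies of $(X_\cM,Z)$. We regard
$\cX^n$ and $\cL^n$ as subspaces of
$\cX_1^n\oplus\cdots\oplus\cX_m^n$. Terminal $i$ may generate a
finite-valued rv $Q_i$, with $Q_1,\ldots,Q_m,X_\cM^n$ mutually
independent, and we put $V_i=(X_i^n,Q_i)$. For $B\subseteq\cM$, write
$X_B=(X_i,\ i\in B)$, and similarly $V_B$. A rv $K$ is
$\ep$-\emph{recoverable} from $V$ if some function of $V$ equals $K$
with probability at least $1-\ep$. Logarithms are binary, and
$\langle\cdot\rangle$ denotes linear span.

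\begin{definition}\label{d_com}
A \emph{public communication} $\bF$ is a finite sequence of messages,
sent by the terminals in turn and heard by everyone. A message of
terminal $i$ is a function of $V_i$ and the earlier messages. The
communication is \emph{linear} if each $Q_i$ is uniform on a vector
space $\cQ_i$ over $\F$, and each message of terminal $i$ is the value
of an $\F$-linear map at $V_i$. This map may depend in any manner on
the earlier messages.
\end{definition}

\begin{definition}\label{d_key}
A function $K$ of $V_\cM$ with values in $\cK$ is an $\ep$-\emph{SK} if
it is $\ep$-recoverable from $(V_i,\bF)$ for every $i\in\cM$, and
\begin{align}\label{e_sec}
\log|\cK|-H(K\mid \bF,Z^n)\leq\ep .
\end{align}
The \emph{wiretap SK capacity} $C_W$ is the supremum of
$\liminf_n(1/n)\log|\cK^{(n)}|$ over sequences of $\ep_n$-SKs with
$\ep_n\to0$. The \emph{linear capacity} $\Cl$ is the same supremum with
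$\bF$ required to be linear. The key and its estimates need not be
linear.
\end{definition}

\begin{definition}\cite{VCKZ}\label{d_omn}
A sequence of communications achieves \emph{omniscience} if $X_\cM^n$
is $\ep_n$-recoverable from $(V_i,\bF)$ for every $i\in\cM$, with
$\ep_n\to0$. The minimum leakage rate $R_L$ is the infimum of
$\limsup_n(1/n)I(X_\cM^n\wedge\bF\mid Z^n)$ over such sequences. We
write
\begin{align}\nonumber
C_O=H(X_\cM\mid Z)-R_L
\end{align}
for the rate of the uncertainty that omniscience can leave to the
wiretapper.
\end{definition}

\section{When is linear communication optimal?}\label{s_res}

We begin with two known facts. All partitions $\cP$ of $\cM$ below have
at least two blocks.

\begin{theorem}\label{t_known}
(i) \emph{\cite{CsiNar04,ChaZhe10}} If $Z$ is constant, then
\begin{align}\label{e_nowire}
C_W=\min_{\cP}\frac{1}{|\cP|-1}
\bigg[\sum_{B\in\cP}H(X_B)-H(X_\cM)\bigg].
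\end{align}
(ii) \emph{\cite{VCKZ}} For every source, $C_O\leq C_W$.
\end{theorem}

The conjecture of \cite{VCKZ} asserts that $C_O=C_W$ for every finite
linear source.

\subsection{The Linear Capacity}

For $u\in\F^m$ and $x=(x_1,\ldots,x_m)$, with $x_i$ in $\cX_i$ or in
any other vector space attached to terminal $i$, let
\begin{align}\nonumber
u*x=(u_1x_1,\ldots,u_mx_m).
\end{align}
For a subspace $\cU$ of $\F^m$, let $\cU*\cL$ be the span of all $u*x$
with $u\in\cU$ and $x\in\cL$. Denote the all-one vector by $\one$, and
the indicator vector of $B\subseteq\cM$ by $\one_B$. Multiples of
$\one$ are called \emph{constant}. For $\cU\ni\one$, define
\begin{align}\label{e_f}
f(\cU)=\dim(\cX+\cU*\cL)-\dim\cX .
\end{align}Then $f(\langle\one\rangle)=0$, and $f$ is nondecreasing. Set
\begin{align}\label{e_Gs}
\Gs=\min_{\langle\one\rangle\subsetneq\cU\subseteq\F^m}
\frac{f(\cU)}{\dim\cU-1}\,\log q .
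\end{align}
Our main result identifies this quantity as the linear capacity.

\begin{theorem}\label{t_lin}
For every finite linear source,
\begin{align}\nonumber
\Cl=\Gs .
\end{align}
The rate $\Gs$ is attained by a linear communication that uses neither
interaction nor randomization, achieves omniscience with zero error,
and yields a key satisfying \eqref{e_sec} with $\ep=0$.
\end{theorem}

\subsection{Sources for Which Linear Communication is Optimal}

A partition $\cP$ determines the subspace
$\cU_\cP=\langle\one_B,\ B\in\cP\rangle$, of dimension $|\cP|$. Let
$\Gp$ be the minimum in \eqref{e_Gs} over these subspaces alone, and
let $\Gc$ be the minimum over those with $|\cP|=2$. Clearly
$\Gs\leq\Gp\leq\Gc$. If $\cL_B$ denotes the projection of $\cL$ on the
components in $B$, then
\begin{align}\label{e_UP}
\cU_\cP*\cL=\bigoplus_{B\in\cP}\cL_B .
\end{align}
In particular, when $\cL=\cX$, the quantity $\Gp$ is the right side of
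\eqref{e_nowire}.

In a \emph{pairwise independent network} (PIN), $\cM$ is the vertex set
of a connected graph. The edges carry independent rvs $\xi_e$, each
uniform on a vector space over $\F$, and $X_i=(\xi_e,\ e\ni i)$. The
graph is a \emph{cactus} if no edge lies on more than one cycle. Trees
and cycles are examples.

\begin{theorem}\label{t_cap}
For every finite linear source,
\begin{align}\label{e_chain}
\Gs\leq C_O\leq C_W\leq\Gp .
\end{align}
Moreover, for any linear $Z$, it holds that $\Cl=C_O=C_W=\Gp$ in each
of the following cases:

(i) $m=2$;

(ii) $m=3$ and $q=2$;

(iii) $X_\cM$ is a PIN on a cactus.
\end{theorem}

\begin{remarks*}
(i) Case (i), and case (iii) for trees, are due to \cite{VCKZ}. The
last inequality in \eqref{e_chain} is the upper bound of
\cite{CsiNar04}, evaluated for a suitable function of $Z$.

\noindent(ii) A linear source over $\F_{2^s}$ is also one over $\F_2$.
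By \eqref{e_UP}, $\Gp$ is the same for both descriptions. Hence
$C_O=C_W=\Gp$ for every three-terminal source in characteristic two.

\noindent(iii) For $q=2$ and any $m$, each $\cU$ in \eqref{e_Gs}
contains some $\cU_\cP$ with $|\cP|=2$. So
$\Cl\geq\Gc/(m-1)\geq C_W/(m-1)$.
\end{remarks*}

\begin{example}\label{x_tri}
Consider a triangle whose edges carry one bit each, and let
$Z=\xi_{12}+\xi_{23}+\xi_{31}$ over $\F_2$. Here $f(\cU_\cP)$ equals
$2$ for partitions with two blocks, and $3$ for the partition into
singletons. So $C_W=3/2$, exactly as if there were no wiretapper.
Charging the full rate $3/2$ of communication for omniscience against
$H(X_\cM\mid Z)=2$ would give only $1/2$.

An optimal scheme has $n=2$. With primes marking the two time instants,
the terminals send
\begin{align}\nonumber
F_1=\xi_{12}'+\xi_{12}''+\xi_{31}',\qquad
F_2=\xi_{12}''+\xi_{23}',\qquad
F_3=\xi_{23}'+\xi_{23}''+\xi_{31}''.
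\end{align}
Each terminal can solve for the two bits that it lacks. Since
$Z'=F_1+F_2$ and $Z''=F_2+F_3$, the wiretapper knows only three linear
combinations of the six bits, and three bits remain for the key. \qed
\end{example}

\subsection{Nonlinear Communication}

The next result shows that $\Gp$, unlike $\Gs$, always gives the order
of magnitude of $C_W$.

\begin{theorem}\label{t_all}
For every finite linear source,
\begin{align}\nonumber
C_O\geq\frac{\Gc}{m2^{m-1}} .
\end{align}
Consequently, $\Gp/(m2^{m-1})\leq C_O\leq C_W\leq\Gp$.
\end{theorem}

The factor does not depend on the field or on the dimensions of the
observations. In particular, $C_W$, $C_O$ and $\Gc$ are all positive or
all zero. A comparison with Theorem \ref{t_lin} now answers the
question of \cite{VCKZ}.

\begin{theorem}\label{t_gap}
Let $q>2$ and $\lambda\in\F\setminus\{0,-1\}$. Let $X_1,X_2$ be
independent and uniform on $\F$, and let
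\begin{align}\label{e_src}
X_3=X_1+X_2,\qquad Z=X_1-\lambda X_2 .
\end{align}
Then
\begin{align}\label{e_gap1}
\Cl=0\qquad\text{and}\qquad
\frac{1}{12}\log q\leq C_W\leq\frac12\log q .
\end{align}
If $q\geq5$ is prime and $\lambda=\lfloor\sqrt q\rfloor$, then
\begin{align}\label{e_gap2}
C_W\geq\frac12\log q-2 .
\end{align}
\end{theorem}

\begin{remarks*}
(i) By Theorems \ref{t_cap} and \ref{t_gap}, $\F_q$-linear
communication attains $C_W$ for all three-terminal sources over $\F_q$
if and only if $q=2$.

\noindent(ii) For odd $q$ and $\lambda=1$, the proof shows that the key
rate stays zero even if the communication need only be linear over the
prime subfield.

\noindent(iii) By \eqref{e_nowire}, the capacity of $(X_1,X_2,X_3)$
without a wiretapper is $\frac12\log q$. So in \eqref{e_gap2} the
wiretapper costs the terminals at most two bits, while costing linear
protocols everything.
\end{remarks*}

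\subsection{Secure Computation in the Presence of a Wiretapper}

Let $G=g(X_\cM)$, where $g$ is any function on $\cX$, linear or not.
Adapting \cite{TNG}, call $g$ \emph{securely computable} if there are
communications $\bF$ and numbers $\ep_n\to0$ such that $G^n$ is
$\ep_n$-recoverable from $(V_i,\bF)$ for every $i\in\cM$, and
$I(G^n\wedge\bF\mid Z^n)\leq\ep_n$.

\begin{proposition}\label{p_SC}
If $H(G\mid Z)<\Gs$, then $g$ is securely computable with linear
communication. Secure computability with linear communication requires
$H(G\mid Z)\leq\Gs$, and with arbitrary communication it requires
$H(G\mid Z)\leq\Gp$.
\end{proposition}

Thus, in the three cases of Theorem \ref{t_cap}, the threshold for
$H(G\mid Z)$ is $C_W$.

\section{Proofs}\label{s_pro}

Both of our general protocols rest on the following computation.

\begin{lemma}\label{l_rand}
Let $t_1,\ldots,t_k$ be independent and uniform on $\cL^n$. For
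$u_1,\ldots,u_k\in\F^m$ and $\cU=\langle\one,u_1,\ldots,u_k\rangle$,
\begin{align}\nonumber
\Pr\bigg(\sum_{l=1}^k u_l*t_l\in\cX^n\bigg)=q^{-nf(\cU)} .
\end{align}
\end{lemma}

\noindent\textbf{Proof:} The map
$(t_1,\ldots,t_k)\mapsto\sum_l u_l*t_l+\cX^n$ is linear. Since
$\one*\cL=\cL\subseteq\cX$, its image is $(\cX+\cU*\cL)^n/\cX^n$, which
has dimension $nf(\cU)$. A linear map takes a uniform rv to one that is
uniform on the image. \qed

The converses use the inequality
\begin{align}\label{e_three}
H(K\mid E)\leq H(K\mid A,E)+H(K\mid A',E)+I(A\wedge A'\mid E),
\end{align}
valid for any rvs $K,A,A',E$. It holds since
$I(K\wedge A\mid E)\leq I(A'\wedge A\mid E)+H(K\mid A',E)$. For a
vector $V$ and a subspace $\cN$, we write $V\bmod\cN$ for the coset
$V+\cN$.

\subsection{Proof of Theorem \ref{t_lin}}

\emph{Achievability.} Let $\gamma=\Gs/\log q$, which we may take to be
positive. For large $n$, put $k=\lfloor n\gamma\rfloor-m^2-1$. Call
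$t_1,\ldots,t_k\in\cL^n$ \emph{good} if, for $u_1,\ldots,u_k\in\F^m$,
\begin{align}\label{e_good}
\sum_{l=1}^k u_l*t_l\in\cX^n
\quad\text{only when every $u_l$ is constant.}
\end{align}
Draw the $t_l$ as in Lemma \ref{l_rand}. Whether the sum in
\eqref{e_good} lies in $\cX^n$ depends on each $u_l$ only modulo
$\langle\one\rangle$. Modulo $\langle\one\rangle$, at most
$q^{k(\dim\cU-1)}$ tuples $(u_1,\ldots,u_k)$ generate a given $\cU$
together with $\one$. Also, $\F^m$ has at most $q^{m^2}$ subspaces.
Since $f(\cU)\geq\gamma(\dim\cU-1)$, Lemma \ref{l_rand} bounds the
probability that \eqref{e_good} fails by
\begin{align}\label{e_union}
\sum_{\cU\supsetneq\langle\one\rangle}q^{k(\dim\cU-1)-nf(\cU)}
\leq\sum_{\cU\supsetneq\langle\one\rangle}q^{(k-n\gamma)(\dim\cU-1)}
\leq\frac1q .
\end{align}

Fix good vectors $t_l=(t_{l,1},\ldots,t_{l,m})$. Let $\cS$ be their
span, and let $\cS_i=\langle t_{1,i},\ldots,t_{k,i}\rangle$ be its
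projection on $\cX_i^n$. Terminal $i$ sends
\begin{align}\label{e_Fi}
F_i=X_i^n\bmod\cS_i .
\end{align}
We draw two conclusions from \eqref{e_good}.

First, $t_{1,i},\ldots,t_{k,i}$ are linearly independent for each $i$.
Indeed, if $\sum_l c_lt_{l,i}=0$, then the vectors
$u_l=c_l\one_{\{i\}}$ give $\sum_l u_l*t_l=0$. They must be constant,
and so all $c_l=0$. Hence $\dim\cS=k$, and the projection of $\cS$ on
$\cS_i$ is one-to-one.

Second, suppose that $x\in\cX^n$ has $x_i\in\cS_i$ for every $i$.
Writing $x_i=\sum_l u_{l,i}t_{l,i}$ gives $x=\sum_l u_l*t_l$. Every
$u_l$ is then constant, and so $x\in\cS$. It follows that
$\bF=(F_1,\ldots,F_m)$ and $X_\cM^n\bmod\cS$ determine each other.

By the first conclusion, $X_i^n$ identifies $X_\cM^n$ within its coset
of $\cS$, so omniscience is achieved with zero error. Fix a complement
of $\cS$ in $\cX^n$, and let $K$ be the component of $X_\cM^n$ in
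$\cS$. Then $K$ is uniform on $q^k$ values and is independent of $\bF$.
Because $\cS\subseteq\cL^n$, the rv $Z^n$ is a function of $\bF$. Thus
\begin{align}\label{e_equiv}
H(K\mid\bF,Z^n)=H(X_\cM^n\mid\bF,Z^n)=k\log q=n\Gs-O(1).
\end{align}

\emph{Converse.} We show that if $\bF$ is linear, and $K$ is
$\ep$-recoverable from each $(V_i,\bF)$, then
\begin{align}\label{e_linconv}
H(K\mid\bF,Z^n)\leq n\Gs+m(1+\ep\log|\cK|).
\end{align}
With \eqref{e_sec}, this gives $(1-m\ep)\log|\cK|\leq n\Gs+m+\ep$, and
hence $\Cl\leq\Gs$.

Let $\cQ=\cQ_1\oplus\cdots\oplus\cQ_m$. The rv $V=V_\cM$ is uniform on
$\Omega=\cX^n\oplus\cQ$, viewed as a subspace of
$\bigoplus_i(\cX_i^n\oplus\cQ_i)$. The rv $Z^n$ is equivalent to
$V\bmod\Lambda$, where $\Lambda=\cL^n\oplus\cQ$. Since
$\cU*\cQ\subseteq\cQ$, every $\cU\ni\one$ satisfies
\begin{align}\label{e_nf}
\dim(\Omega+\cU*\Lambda)-\dim\Omega=nf(\cU).
\end{align}

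Fix a value $\mathbf f$ of $\bF$ that has positive probability. It
determines all the linear maps that were applied. Let $\cD_i$ be the
intersection of the kernels of those applied by terminal $i$. The event
$\bF=\mathbf f$ says precisely that each $V_i$ lies in a certain coset
of $\cD_i$. Conditioned on it, $V$ is uniform on a coset of
\begin{align}\nonumber
\cD=\Omega\cap(\cD_1\oplus\cdots\oplus\cD_m).
\end{align}
Put $\cN_i=\{x\in\cD:x_i=0\}$ and $\cN=\cN_1+\cdots+\cN_m$. Under the
same conditioning, $V_i$ is equivalent to $V\bmod\cN_i$. Also, for
subspaces $\cN',\cN''$ of $\cD$, the rvs $V\bmod\cN'$ and
$V\bmod\cN''$ are conditionally independent given their common function
$V\bmod(\cN'+\cN'')$. Applying \eqref{e_three} $m-1$ times, we get
\begin{align}\label{e_common}
H(K\mid V\bmod\cN,\ \bF=\mathbf f)
\leq\sum_{i=1}^m H(K\mid V_i,\ \bF=\mathbf f).
\end{align}
Let $\cS$ now denote a complement of $\cN\cap\Lambda$ in
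$\cD\cap\Lambda$. Given $Z^n$ and $\bF=\mathbf f$, the rv $V$ is
uniform on a coset of $\cD\cap\Lambda$. Therefore
\begin{align}\label{e_dimS}
H(V\bmod\cN\mid Z^n,\ \bF=\mathbf f)=\dim\cS\cdot\log q .
\end{align}

To bound $\dim\cS$, let $\cU$ attain the minimum in \eqref{e_Gs}, and
let $\one,u_1,\ldots,u_r$ be a basis of it. We claim that the linear
map
\begin{align}\nonumber
\cS^r\to(\Omega+\cU*\Lambda)/\Omega,\qquad
(s_1,\ldots,s_r)\mapsto\sum_{l=1}^r u_l*s_l+\Omega,
\end{align}
is one-to-one. Suppose that $y=\sum_l u_l*s_l$ lies in $\Omega$. Its
$i$th component $\sum_l u_{l,i}s_{l,i}$ lies in $\cD_i$, so $y\in\cD$.
The vector $w_i=\sum_l u_{l,i}s_l\in\cS$ has the same $i$th component
as $y$, so $y-w_i\in\cN_i$. Hence $w_i-w_1\in\cN\cap\cS=\{0\}$, that
is,
\begin{align}\nonumber
\sum_{l=1}^r(u_{l,i}-u_{l,1})\,s_l=0,\qquad i\in\cM .
\end{align}
The $r$ vectors $u_l-u_{l,1}\one$ are linearly independent. So the
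coefficient matrix of this system has rank $r$, and all $s_l=0$. This
proves the claim.

By the claim and \eqref{e_nf}, $r\dim\cS\leq nf(\cU)$. The right side
of \eqref{e_dimS} is thus at most $n\Gs$. Adding \eqref{e_common} and
averaging over $\mathbf f$ yields
\begin{align}\nonumber
H(K\mid\bF,Z^n)\leq n\Gs+\sum_{i=1}^mH(K\mid V_i,\bF),
\end{align}
and \eqref{e_linconv} follows by Fano's inequality. \qed

\subsection{Proof of Theorem \ref{t_cap}}

The three inequalities in \eqref{e_chain} follow, in order, from
\eqref{e_equiv}, from Theorem \ref{t_known}(ii), and from Lemma
\ref{l_part} in Appendix A. By Theorem \ref{t_lin}, it remains to show
that $\Gs=\Gp$ in the three cases.

(i) The only subspace in \eqref{e_Gs} is $\F^2$, which comes from the
partition into singletons.

(ii) A subspace in \eqref{e_Gs} is either $\F_2^3$ or of the form
$\langle\one,\one_B\rangle$. Each of these comes from a partition.

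(iii) Let $\cE$ be the edge set. Orient the edges so that every cycle
is directed, which is possible because the cycles are edge-disjoint.
For $u\in\F^m$, define $\partial u\in\F^\cE$ by
$(\partial u)_e=u_j-u_i$, where $e$ runs from $i$ to $j$. As the graph
is connected, $\dim\partial\cU=\dim\cU-1$ for $\cU\ni\one$.

Identify $\cX$, and with it $\cL$, with a space of edge vectors
$\xi=(\xi_e,\ e\in\cE)$. The space $\bigoplus_i\cX_i$ holds two copies
of each edge variable. Subtracting the tail's copy from the head's
defines a linear map with kernel $\cX$, which takes $u*\xi$ to
$((\partial u)_e\xi_e,\ e\in\cE)$. Hence $f(\cU)=\phi(\partial\cU)$,
where
\begin{align}\nonumber
\phi(\cV)=\dim\big\langle(v_e\xi_e,\ e\in\cE):\
v\in\cV,\ \xi\in\cL\big\rangle,\qquad\cV\subseteq\F^\cE .
\end{align}
Multiplying the coordinates of $\cV$ by nonzero scalars does not change
$\phi(\cV)$. For $T\subseteq\cE$, let $\cV_T$ be the image of $\cV$
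when the coordinates outside $T$ are set to zero. Let $\cV^T$ consist
of the vectors of $\cV$ that vanish on $T$. Projecting the span in the
definition of $\phi(\cV)$ on the edges in $T$ shows that
\begin{align}\label{e_split}
\phi(\cV)\geq\phi(\cV_T)+\phi(\cV^T),\qquad\text{while}\qquad
\dim\cV=\dim\cV_T+\dim\cV^T .
\end{align}

Put $\gamma'=\Gp/\log q$. We prove by induction on $\dim\cV$ that
$\phi(\cV)\geq\gamma'\dim\cV$ for every subspace $\cV$ of
$\partial\F^m$. This gives $\Gs\geq\Gp$. By \eqref{e_split}, it is
enough to find, for $\cV\neq\{0\}$, a set $T$ and a partition $\cP$
such that $\cV_T$ equals $\partial\cU_\cP$ up to scaling of the
coordinates. For then $\phi(\cV_T)\geq\gamma'\dim\cV_T$, and the
induction hypothesis applies to $\cV^T$.

Take an edge $e$ on which $\cV$ does not vanish. If $e$ lies on no
cycle, let $T=\{e\}$, and let $\cP$ consist of the two components left
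by deleting $e$.

Otherwise, regard the coordinates on the cycle through $e$ as linear
functionals on $\cV$. They sum to zero, so those that are nonzero form
a nonempty dependent family. Let $T$ index a minimal dependent
subfamily. Then $|T|\geq2$, and $\cV_T$ is the set of vectors supported
on $T$ that satisfy one equation $\sum_{e'\in T}a_{e'}v_{e'}=0$, in
which every $a_{e'}\neq0$. Deleting $T$ from the cactus leaves $|T|$
components, which the edges of $T$ join in a directed cycle. For the
partition $\cP$ into these components, $\partial\cU_\cP$ is the set of
vectors supported on $T$ whose coordinates sum to zero. This is $\cV_T$
up to scaling. \qed

\subsection{Proof of Theorem \ref{t_all}}

Sending the coset \eqref{e_Fi} amounts to sending $X_i^n$ masked by a
uniformly random combination of $t_{1,i},\ldots,t_{k,i}$. We now
restrict the coefficients of the mask to $0$ and $1$.

Assume that $\Gc>0$, fix $0<\delta<\Gc$, and let
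$k=\lfloor n(\Gc-\delta)/m\rfloor$. Consider arrays
$b\in\{0,1\}^{k\times m}$, with rows $b_1,\ldots,b_k$ regarded as
vectors in $\F^m$. Let $J(b)$ be the set of indices of the constant
rows of $b$. Call $b$ and $b'$ \emph{separated} if, for some $l$,
\begin{align}\nonumber
\langle\one,\ b_l'-b_l\rangle=\langle\one,\one_B\rangle
\quad\text{with}\quad\emptyset\neq B\subsetneq\cM .
\end{align}
Two arrays are separated in each of the following situations:

(a) $J(b)\neq J(b')$, since then some row is constant in one array and
is a nonconstant indicator vector in the other;

(b) $b\neq b'$ and they agree outside the first column, since then some
$b_l'-b_l$ equals $\pm\one_{\{1\}}$.

Given $t_1,\ldots,t_k\in\cL^n$, call $b$ \emph{bad} if some $b'$
separated from it satisfies $\sum_l(b_l'-b_l)*t_l\in\cX^n$. When the
$t_l$ are random, Lemma \ref{l_rand} and the monotonicity of $f$ show
that each separated pair satisfies this relation with probability at
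most $2^{-n\Gc}$. So each $b$ is bad with probability at most
$2^{km-n\Gc}\leq2^{-n\delta}$. Fix $t_1,\ldots,t_k$ for which at most a
fraction $2^{-n\delta}$ of the arrays are bad.

\emph{The protocol.} Let $\beta$ be a uniformly random array whose
$i$th column is generated privately by terminal $i$. Terminal $i$ first
sends $Y_i=X_i^n-\sum_l\beta_{l,i}t_{l,i}$. Together these messages
form
\begin{align}\label{e_Y}
Y=X_\cM^n-\sum_{l=1}^k\beta_l*t_l .
\end{align}
Let $\hat\beta$ be the first array, in a fixed order, for which
$Y+\sum_l\hat\beta_l*t_l\in\cX^n$. It exists, because $\beta$
qualifies, and it is a function of $Y$. Each terminal $i$ next sends
$(\beta_{l,i},\ l\notin J(\hat\beta))$. These two rounds constitute
$\bF$.

\emph{Omniscience.} We have
$\sum_l(\hat\beta_l-\beta_l)*t_l\in\cX^n$. So if $\beta$ is not bad,
then $J(\hat\beta)=J(\beta)$ by (a). In that case the nonconstant rows
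of $\beta$ have been announced, and each terminal reads the constant
rows from its own column. It then obtains $X_\cM^n$ from \eqref{e_Y}.
The probability of error is at most $2^{-n\delta}$.

\emph{Secrecy.} Write $J=J(\beta)$, and put
\begin{align}\nonumber
E=\big(Y,\ Z^n,\ J,\ (\beta_l,\ l\notin J)\big),\qquad
K=(\beta_{l,1},\ l\in J).
\end{align}
For $l\in J$, consider the operation that complements row $l$ of
$\beta$ and adds $t_l$ or $-t_l$ to $X_\cM^n$, according as the row was
$0$ or $\one$. It leaves $Y$ unchanged by \eqref{e_Y}, and $Z^n$
unchanged because $t_l\in\cL^n$. So it is an involution on the set of
pairs $(X_\cM^n,\beta)$ with a given value of $E$, and it flips exactly
one bit of $K$. Since $(X_\cM^n,\beta)$ is uniform, $K$ is uniform on
$\{0,1\}^J$ given $E$. Thus
\begin{align}\label{e_KE}
H(K\mid E)=\mathbb E|J|=k2^{1-m}.
\end{align}

If $\beta$ is not bad, then by (b) its first column is the only
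$c\in\{0,1\}^k$ with $\sum_lc_lt_{l,1}=X_1^n-Y_1$. So $K$ is
$2^{-n\delta}$-recoverable from $(X_\cM^n,E)$. Likewise, $\bF$ is
$2^{-n\delta}$-recoverable from $E$, and given $Y$ it takes at most
$2^{km}$ values. By Fano's inequality, both $H(K\mid X_\cM^n,E)$ and
$H(\bF\mid E)$ are at most $1+km2^{-n\delta}$. Using \eqref{e_KE},
\begin{align}\nonumber
H(X_\cM^n\mid\bF,Z^n)&\geq H(X_\cM^n\mid E)-H(\bF\mid E)\\\nonumber
&\geq H(K\mid E)-H(K\mid X_\cM^n,E)-H(\bF\mid E)\\\nonumber
&\geq k2^{1-m}-2(1+km2^{-n\delta}).
\end{align}
Hence $C_O\geq(\Gc-\delta)/(m2^{m-1})$, and $\delta$ was arbitrary. The
second assertion follows from $\Gp\leq\Gc$ and \eqref{e_chain}. \qed

\subsection{Proof of Theorem \ref{t_gap}}

For the source \eqref{e_src}, $\cX$ is the plane $x_3=x_1+x_2$ in
$\F^3$, and $\cL$ is spanned by $\ell=(\lambda,1,\lambda+1)$. The
vector $u=(0,\lambda+1,1)$ is not constant, and
\begin{align}\nonumber
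u*\ell=(0,\lambda+1,\lambda+1)\in\cX .
\end{align}
So $f(\langle\one,u\rangle)=0$, and $\Cl=0$ by Theorem \ref{t_lin}. For
odd $q$ and $\lambda=1$, the entries of $u$ lie in the prime subfield,
and the same argument applies over that subfield.

No coordinate of $\ell$ is zero, so $\one_{\{i\}}*\ell\notin\cX$ for
each $i$. Hence $f(\cU_\cP)=1$ for every partition $\cP$. This gives
$\Gc=\log q$ and $\Gp=\frac12\log q$, and \eqref{e_gap1} follows from
Theorems \ref{t_cap} and \ref{t_all}.

Now let $q\geq5$ be prime and $\lambda=\lfloor\sqrt q\rfloor$. The
following is done independently at each time instant. Terminals 1 and 2
draw independent integers $\beta_1$ and $\beta_2$, uniform on
$\{0,\ldots,\lambda-1\}$, and send
\begin{align}\nonumber
Y_1=X_1-\lambda\beta_1,\qquad Y_2=X_2-\beta_2 .
\end{align}
The pair $(Y_1,Y_2)$ is independent of $(\beta_1,\beta_2)$. Terminal 3
computes $X_3-Y_1-Y_2=\lambda\beta_1+\beta_2$. Since $\lambda^2\leq q$,
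this determines $\beta_1$ and $\beta_2$. It sends the integer
$\Delta=\beta_1-\beta_2$, after which every terminal knows
$(\beta_1,\beta_2)$, and so $X_\cM$.

The wiretapper's observation $Z=Y_1-\lambda Y_2+\lambda\Delta$ is a
function of the three messages. Therefore
\begin{align}\nonumber
C_W\geq C_O\geq H(\beta_1,\beta_2\mid\Delta)
\geq2\log\lambda-\log(2\lambda-1)>\log\lambda-1 .
\end{align}
As $\lambda\geq\sqrt q/2$, this proves \eqref{e_gap2}. For $q=10007$
and $\lambda=100$, it gives the figure quoted in Section \ref{s_int}.
\qed

\subsection{Proof of Proposition \ref{p_SC}}

If $g$ is securely computable, then
$H(G^n\mid\bF,Z^n)\geq nH(G\mid Z)-\ep_n$. The two necessary conditions
follow on taking $K=G^n$, which has at most $|\cX|^n$ values, in
\eqref{e_linconv} and in Lemma \ref{l_part}.

Suppose that $H(G\mid Z)<\Gs$. Choose $k$ and draw $t_1,\ldots,t_k$ as
in the proof of Theorem \ref{t_lin}, and let $\cS$ be their span. By
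\eqref{e_union}, the vectors are good with probability at least $1/2$.
By Lemma \ref{l_bal} in Appendix B and Markov's inequality, there are
$\ep_n\to0$ such that
\begin{align}\nonumber
I(G^n\wedge X_\cM^n\bmod\cS\mid Z^n)\leq\ep_n
\end{align}
with probability at least $3/4$. Some choice therefore has both
properties. For it, the communication \eqref{e_Fi} achieves omniscience
and is equivalent to $X_\cM^n\bmod\cS$. So it computes $g$ securely.
\qed

\section{Discussion}\label{s_dis}

Without a wiretapper, the SK capacity is a minimum over partitions of
the terminals. With a linear wiretapper, the linear capacity is the
analogous minimum over subspaces. The additional subspaces enter
because the observations consistent with a linear message are closed
under affine combinations. A nonlinear message need not have this
property, and Theorem \ref{t_gap} shows that almost the entire
capacity can depend on giving it up.

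The exact value of $C_W$ remains unknown when $\Gs<\Gp$ over the prime
subfield, already for the source \eqref{e_src} with $q=3$. The protocol
for \eqref{e_gap2} can use masks drawn uniformly from any sets
$A_1,A_2\subseteq\F^n$ with $|A_1+A_2|=|A_1||A_2|$. It then leaves at
least $\log(|A_1+A_2|/|A_1-\lambda A_2|)$ bits of uncertainty per $n$
observations. An exact evaluation would thus have to take account of
sum-difference problems in additive combinatorics.

Three other questions are left open. The first is whether $C_O=C_W$
holds for all finite linear sources, as conjectured in \cite{VCKZ}. By
Theorem \ref{t_gap}, this cannot be proved through the optimality of
linear protocols. The second is whether linear communication is optimal
for binary sources with four or more terminals, where it loses at most
a factor $m-1$. The third is whether the ratio $\Gp/C_W$ can actually
grow exponentially with $m$, as Theorem \ref{t_all} permits.

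\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

The next lemma, together with \eqref{e_sec}, gives $C_W\leq\Gp$. Apart
from the choice of $\tilde Z$, its proof is the standard converse
argument of \cite{CsiNar04,GohAna10}.

\begin{lemma}\label{l_part}
For any communication $\bF$, if $K$ takes values in $\cK$ and is
$\ep$-recoverable from each $(V_i,\bF)$, then
\begin{align}\nonumber
H(K\mid\bF,Z^n)\leq n\Gp+2(1+\ep\log|\cK|).
\end{align}
\end{lemma}

\noindent\textbf{Proof:} Let $\cP=\{B_1,\ldots,B_s\}$ attain $\Gp$. Put
$\tilde\cL=\cX\cap(\cU_\cP*\cL)$ and $\tilde Z=X_\cM\bmod\tilde\cL$.
Since $\cL\subseteq\tilde\cL$, the rv $\tilde Z$ is a function of $Z$.
By \eqref{e_UP}, $\tilde\cL$ and $\cL$ have the same projection on each
block of $\cP$.

For a rv $E$, define
\begin{align}\label{e_T}
\Theta(E)=\sum_{j=1}^sH(V_{B_j}\mid E)-H(V_\cM\mid E)
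=\sum_{j=2}^sI(V_{B_j}\wedge V_{B_1},\ldots,V_{B_{j-1}}\mid E).
\end{align}
The independent rvs $Q_i$ contribute nothing to $\Theta(\tilde Z^n)$,
so
\begin{align}\nonumber
\Theta(\tilde Z^n)
=n\big[\dim(\cU_\cP*\cL)-\dim\tilde\cL\big]\log q
=nf(\cU_\cP)\log q=n(s-1)\Gp .
\end{align}
If a message $F$ is a function of $(V_{B_a},E)$, then
\begin{align}\nonumber
\Theta(E)-\Theta(E,F)=\sum_{j\neq a}I(V_{B_j}\wedge F\mid E)\geq0 .
\end{align}
Applying this to one message after another gives
$\Theta(\tilde Z^n,\bF)\leq n(s-1)\Gp$.

On the other hand, take $E=(\tilde Z^n,\bF)$ in \eqref{e_T}. By
\eqref{e_three} and Fano's inequality, each of the $s-1$ mutual
information terms is at least
$H(K\mid\tilde Z^n,\bF)-2(1+\ep\log|\cK|)$. Finally,
$H(K\mid\tilde Z^n,\bF)\geq H(K\mid Z^n,\bF)$. \qed

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

The following lemma plays the part of the balanced coloring lemma in
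\cite{TNG}, with the cosets of a random subspace as colors. Its proof
is the usual second moment argument for universal hashing.

\begin{lemma}\label{l_bal}
Let $\cS$ be spanned by independent uniform $t_1,\ldots,t_k\in\cL^n$,
where $k\log q\geq n(H(G\mid Z)+2\delta)$ for a fixed $\delta>0$. Then
the average of $I(G^n\wedge X_\cM^n\bmod\cS\mid Z^n)$ over
$t_1,\ldots,t_k$ tends to $0$ as $n\to\infty$.
\end{lemma}

\noindent\textbf{Proof:} Condition on $Z^n=z$, so that $X_\cM^n$ is
uniform on a coset of $\cL^n$. Let $y$ be a value of $G^n$ with
$\alpha=P_{G^n|Z^n}(y|z)>0$. Its conditional probability given also
$X_\cM^n\bmod\cS$ is
\begin{align}\nonumber
\hat\alpha=q^{-k}\,\bigg|\bigg\{c\in\F^k:\
g^n\Big(X_\cM^n+\sum_lc_lt_l\Big)=y\bigg\}\bigg|,
\end{align}
where $g^n$ applies $g$ at each time instant. When $X_\cM^n$ and the
$t_l$ are all random, the $q^k$ points $X_\cM^n+\sum_lc_lt_l$ are
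pairwise independent and uniform on the coset. Hence
$\mathbb E\hat\alpha=\alpha$ and
$\mathbb E\hat\alpha^2\leq\alpha^2+\alpha q^{-k}$. Jensen's inequality,
for the probability measure with density $\hat\alpha/\alpha$, gives
\begin{align}\nonumber
\mathbb E\Big[\hat\alpha\log\frac{\hat\alpha}{\alpha}\Big]
\leq\alpha\log\frac{\mathbb E\hat\alpha^2}{\alpha^2}
\leq\alpha\log\Big(1+\frac{q^{-k}}{\alpha}\Big).
\end{align}
Summing over $y$ and averaging over $z$, the quantity in the lemma is
at most
\begin{align}\label{e_B1}
\mathbb E\log\Big(1+\frac{q^{-k}}{P_{G^n|Z^n}(G^n|Z^n)}\Big).
\end{align}
By Hoeffding's inequality,
$P_{G^n|Z^n}(G^n|Z^n)\geq2^{-n(H(G\mid Z)+\delta)}$ outside an event of
exponentially small probability. Outside that event, the logarithm in
\eqref{e_B1} is at most $\log(1+2^{-n\delta})$. On that event, it is at
most $\log(1+|\cX|^n)=O(n)$. So \eqref{e_B1} tends to $0$. \qed

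\end{document}
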